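\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Optimal Online Apportionment with Ex-ante Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online apportionment, $n$ parties take part in a sequence of elections, and the fractional seat shares of each election must be rounded before the next one is seen. Cembrano, Correa, Griesbach, and Verdugo proved that the smallest achievable deviation between cumulative seats and cumulative shares is $(n-1)/2$. They asked whether this bound can be attained for $n\ge4$ by a randomized method that also gives every party its exact share in expectation, and whether smaller deviations are possible against an oblivious adversary.

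We answer both questions with a single method. For every $n\ge3$, it is exactly proportional in expectation and always keeps every deviation strictly below $(n-1)/2$. More generally, it keeps the deviation of every coalition of $k$ parties below $k(n-k)/2$. Over the first $M$ seats, its largest deviation is always $O(M^{1/3})$, and is $O((\log M)^{1/3})$ in expectation on every fixed instance. The first two bounds are exactly optimal, and the last two are optimal up to a constant factor whenever they are below $n$. The method rounds the shares one ternary digit at a time and stores the errors in integer flows. The last two bounds also use a recent algorithm of Lei for the carpool problem. We extend the exact bounds to settings in which only some pairs of parties compete with each other.
\end{abstract}

\section{Introduction}

Apportionment is the task of turning fractional entitlements into whole seats~\cite{BY}. When the task recurs, as with successive elections or recruitment rounds, rounding errors that are harmless in one round may add up to a lasting disadvantage. Cembrano, Correa, Griesbach, and Verdugo~\cite{CCGV} introduced an online model of this situation. In each step, $n$ parties receive shares with an integer sum. A method must round each share up or down, preserving the sum, without knowing the later shares.

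There are two natural ways to ask for fairness in this model. A method is \emph{$\alpha$-proportional} if the cumulative seats of a party never differ from its cumulative share by more than $\alpha$. A randomized method is \emph{ex-ante proportional} if in every step each party receives its share in expectation. The main theorem of~\cite{CCGV} states that the optimal value of $\alpha$ is $(n-1)/2$, and that a deterministic greedy method attains it. For $n\le3$, the same paper gives an ex-ante proportional method with deviations below one. It leaves open whether ex-ante proportionality is compatible with the optimal deviation for $n\ge4$, and what can be gained if the shares are fixed in advance by an oblivious adversary.

The two requirements do conflict. Consider two parties and a single election with shares $(\varepsilon,1-\varepsilon)$. An ex-ante proportional method must sometimes give the seat to the first party, and this creates a deviation of $1-\varepsilon$. For two parties, ex-ante proportionality therefore raises the optimal deviation from $1/2$ to $1$. With more parties, an adversary can stage such elections between any pair, so one might expect a similar loss for every $n$. We show that the loss occurs only for $n=2$.

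\subsection{Our Contribution}

\paragraph{Ex-ante proportionality at no cost.}
In Section~\ref{sec:exact}, we prove that for every $n\ge3$ there is an ex-ante proportional method whose deviations are always strictly below $(n-1)/2$ (Theorem~\ref{thm:exact}). This strengthens the main theorem of~\cite{CCGV} and settles the first open question of that paper for all $n$. The method also keeps the total deviation of each coalition $S$ below $|S|(n-|S|)/2$. No method with bounded deviations can improve this value for even one coalition. The exact method is obtained by a compactness argument. Its explicit version runs in polynomial time and loses an arbitrarily small additive term, or nothing but strictness if the shares have a known common denominator.

\paragraph{Short horizons and oblivious adversaries.}
In Section~\ref{sec:oblivious}, we show that the same guarantees can be combined with much smaller deviations as long as not too many seats have been assigned (Theorem~\ref{thm:oblivious}). Over the first $M$ seats, the largest deviation is $O(\min\{n,M^{1/3}\})$ against an adaptive adversary and $O(\min\{n,(\log M)^{1/3}\})$ in expectation against an oblivious one. Both orders are optimal, and the method does not need to know $M$. These rates were known for the carpool problem, which corresponds to elections with shares $(1/2,1/2)$. Our contribution is to obtain them for arbitrary elections while retaining exact marginals and the exact constant $(n-1)/2$.

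\paragraph{Consequences for restricted competition.}
In Section~\ref{sec:graphs}, a graph specifies which parties may appear in the same election. The number $n-1$ is then replaced by the degree of each party (Theorem~\ref{thm:graphs}). Ex-ante proportionality costs at most half a seat on every graph, and nothing on graphs with a nowhere-zero $3$-flow. For two-party elections, it is compatible with the optimal bounds for all coalitions exactly when the graph has no bridge.

\subsection{Further Related Work}

Randomized apportionment was proposed by Grimmett~\cite{Gri}, and G\"olz, Peters, and Procaccia~\cite{GPP} combined it with house monotonicity. Naor, Srinivasan, and Wajc~\cite{NSW} studied online rounding of a single sequence with exact marginals and bounded prefix errors.

The carpool problem is due to Fagin and Williams~\cite{FW}. Ajtai et al.~\cite{AAN} proved the cube-root lower bounds that we reproduce in Lemma~\ref{lem:cube}, and Coppersmith et al.~\cite{CNP} proved that the greedy algorithm is optimal among deterministic algorithms. Bansal, Prabhu, Singla, and Sundaram~\cite{BPSS} showed that its imbalance after $q$ requests is $O(q^{1/3})$. Against an oblivious adversary, Kulkarni, Reis, and Rothvoss~\cite{KRR} obtained $O(\sqrt{\log q})$, and Lei~\cite{Lei} obtained the optimal $O((\log q)^{1/3})$. We use Lei's algorithm as a subroutine in Section~\ref{sec:oblivious}. For the related variable-processor cup game, Kuszmaul and Narayanan~\cite{KN} determined the optimal backlog as a function of the number of steps.

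Several of our tools are classical. Keeping a counter for each pair of participants is the idea of the local greedy algorithm in~\cite{AAN}. Rounding digit by digit is standard in discrepancy theory~\cite{LSV} and in randomized rounding~\cite{Doe}. Lemma~\ref{lem:start} rests on Tutte's correspondence between $3$-flows and oriented double covers by three even subgraphs~\cite{Tut}. Lemma~\ref{lem:width} adapts B\'ar\'any's lower bound for balancing games~\cite{Bar}.

\section{Instances, Methods, and Flows}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, denote the $i$th unit vector by $e_i$, and let $z(S)=\sum_{i\in S}z_i$. An \emph{instance} is a sequence of vote vectors $v^t\in[0,1)^n$ with $H^t=\sum_iv^t_i\in\NN$. Integer parts of the shares are assigned outright and play no role. A \emph{feasible allocation} in step $t$ is a vector $a^t\in\{0,1\}^n$ with $\sum_ia_i^t=H^t$ and $a_i^t=0$ whenever $v_i^t=0$. The \emph{surplus} vector and the number of seats assigned so far are
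\[
s^t=\sum_{r\le t}(a^r-v^r),\qquad M^t=\sum_{r\le t}H^r .
\]

A \emph{method} assigns to each finite vote sequence $(v^1,\dots,v^t)$ a distribution over feasible sequences $(a^1,\dots,a^t)$, whose marginal on the first $t-1$ steps is the distribution assigned to $(v^1,\dots,v^{t-1})$. Thus, each decision may depend on all earlier votes and allocations.\footnote{This is the model described in the introduction of~\cite{CCGV}. Their formal definition records the past through cumulative totals. Conditioning the lottery of step $t$ on the cumulative allocation, instead of the whole allocation history, preserves the joint law of $s^{t-1}$ and $a^t$, and hence Theorem~\ref{thm:exact}. Our lotteries still depend on the sequence of past votes.} A method is \emph{ex-ante proportional} if $\EE[a^t]=v^t$ on every instance and in every step. A property holds \emph{surely} if it holds on every instance for every allocation sequence of positive probability. Such a property also holds when the votes are chosen adaptively. Expectations always refer to a fixed instance.

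Let $G$ be a simple graph on $[n]$, and let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. A \emph{$G$-instance} is an instance in which the support of every $v^t$ is a clique of $G$. Every instance is a $K_n$-instance, and in $K_n$ we have $|\delta(S)|=|S|(n-|S|)$.

Each edge $ij$ gives two arcs, $(i,j)$ and $(j,i)$. An \emph{arc function} $x$ assigns integers to the arcs so that $x(i,j)=-x(j,i)$. Its \emph{boundary} is the vector $\partial x$ with $(\partial x)_i=\sum_jx(i,j)$. Note that $\partial x(S)$ is the sum of $x$ over the arcs leaving $S$. A \emph{nowhere-zero $3$-flow} is an arc function with values in $\{\pm1,\pm2\}$ and zero boundary. A graph in which all degrees are even has an \emph{Eulerian orientation}, that is, an arc function with values $\pm1$ and zero boundary. We use the following theorem in Sections~\ref{sec:oblivious} and~\ref{sec:graphs}.

\begin{fact}[Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ}]\label{fact:flow}
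Every $6$-edge-connected graph has a nowhere-zero $3$-flow.
\end{fact}

\section{Ex-ante Proportionality and Optimal Deviations}\label{sec:exact}

In this section, we prove our main result.

\begin{theorem}\label{thm:exact}
For every $n\ge3$, there is an ex-ante proportional method that surely satisfies
\begin{equation}\label{eq:main}
|s^t(S)|<\frac{|S|(n-|S|)}{2}\qquad\text{for all $t$ and all }\emptyset\ne S\subsetneq[n].
\end{equation}
In particular, $|s^t_i|<(n-1)/2$ for every party $i$. Conversely, if the surpluses of a method are surely bounded by some constant, then for no set $S$ can the right-hand side of~\eqref{eq:main} be replaced by a smaller number.
\end{theorem}

The proof has two parts. We first reduce the problem to the rounding of a single ternary digit. We then solve the one-digit problem for a few parallel copies whose errors cancel, so that following a random copy gives the correct marginals.

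\paragraph{Rounding one digit.}
A \emph{request} is a vector $d\in\{0,1,2\}^n$ whose nonzero entries are $(1,2)$, $(1,1,1)$, or $(2,2,2)$. We call the first kind a \emph{pair request}. A \emph{response} is a vector $z$ with the same support whose nonzero entries are as follows.
\begin{center}
\begin{tabular}{c|c}
request & responses\\\hline
$(1,2)$ & $(-1,1)$ or $(2,-2)$\\
$(1,1,1)$ & any ordering of $(2,-1,-1)$\\
$(2,2,2)$ & any ordering of $(-2,1,1)$
\end{tabular}
\end{center}
A response has sum zero, and adding it to the request turns each nonzero digit into $0$ or $3$.

A \emph{scheme} for $G$ with $m$ copies is an online, possibly randomized, procedure that receives requests supported on cliques of $G$. It answers each request with $m$ responses, one for each copy. If $Z^c$ denotes the sum of the responses given so far in copy $c$, we require that always
\begin{equation}\label{eq:scheme}
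\sum_{c=1}^mZ^c=0,\qquad |Z^c(S)|\le|\delta(S)|\quad\text{for all }c\in[m],\ S\subseteq[n].
\end{equation}
The \emph{peak} of a run is the largest value that $\max_c\|Z^c\|_\infty$ takes during the run.

\begin{lemma}\label{lem:reduction}
Given a scheme for $G$, there is an ex-ante proportional method for $G$-instances with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Surely, $|s^t(S)|<|\delta(S)|/2$ for all $t$ and all $S$ with $\delta(S)\ne\emptyset$.
\item Suppose that, for every $q$, the peak on every fixed sequence of at most $q$ requests is at most $f(q)$ in expectation (respectively, surely). Then, in expectation (respectively, surely),
\[
\max_{r\le t}\|s^r\|_\infty\le1+\sum_{j\ge1}3^{-j}f(3^jM^t).
\]
\end{enumerate}
If every vote vector has only two positive entries, the scheme only has to answer pair requests.
\end{lemma}

The proof is in Appendix~\ref{app:reduction}. The method runs a separate instance of the scheme for every ternary position and follows a random copy of each. It removes the digits of $v^t$ starting from the least significant one, so that the requests at a position are independent of the copy followed there. The factor $1/2$ in~(i) is the sum $\sum_{j\ge1}3^{-j}$.

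\paragraph{Ledgers.}
A \emph{ledger} on $G$ is a tuple $(x^1,\dots,x^m)$ of arc functions with values in $\{-1,0,1\}$ such that every arc takes each of the three values in exactly $m/3$ copies. The boundaries $Z^c=\partial x^c$ of a ledger satisfy~\eqref{eq:scheme}. We say that a ledger can \emph{answer} a request if there is a ledger $(\tilde x^1,\dots,\tilde x^m)$ such that $\partial\tilde x^c-\partial x^c$ is a response for every $c$. To obtain a scheme, it is enough to start from a ledger with zero boundaries and to keep answering.

We update ledgers as follows. To \emph{raise} the arc $(i,j)$ in a copy is to add $1$ to its value modulo $3$, adjusting the opposite arc accordingly. This changes the boundary by $-2(e_i-e_j)$ if the old value was $1$, and by $e_i-e_j$ otherwise. Raising the same arc in all copies turns a ledger into a ledger. Hence, \emph{every ledger can answer every pair request}: if $d_i=1$ and $d_j=2$, we raise $(j,i)$ in all copies.

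Now consider a request $(1,1,1)$ on parties $a,b,c$. To \emph{pivot} at $a$ in a copy is to raise $(a,b)$ and $(a,c)$. If neither arc had value $1$, the boundary changes by $2e_a-e_b-e_c$. If only $(a,b)$ had value $1$, it changes by $2e_b-e_a-e_c$, and similarly for $(a,c)$. A pivot at $a$ therefore yields a response unless both arcs have value $1$, in which case we call $a$ \emph{blocked} in that copy. At most one party is blocked in each copy. If some party is blocked in no copy, we answer by pivoting at that party in all copies. Finally, a request $(2,2,2)$ is answered by negating the ledger, answering $(1,1,1)$, and negating again.

It remains to handle a request $(1,1,1)$ for which each of the three parties is blocked in some copy. With three copies, this is always possible.

\begin{lemma}\label{lem:three}
A ledger with three copies can answer every request supported on a clique.
\end{lemma}

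\begin{proof}
We consider the remaining case. Name the parties and the copies $1,2,3$, read modulo $3$, so that party $a$ is blocked in copy $a$. The arc $(a,a+1)$ has value $1$ in copy $a$ and value $-1$ in copy $a+1$, so it has value $0$ in copy $a+2$. Therefore, in copy $a$, the arcs
\[
(a,a+1),\quad(a+1,a+2),\quad(a+2,a)
\]
have values $1,0,-1$. We pivot at $a+1$ in copy $a$, where this party is not blocked. The three values become $0,1,-1$. Each arc of the triangle again takes each value once.
\end{proof}

\begin{lemma}\label{lem:start}
A graph with a nowhere-zero $3$-flow has a ledger with three copies and zero boundaries. The graph $K_n$ has such a flow for all $n\ge3$ with $n\ne4$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the flow. Every vertex meets an even number of edges on which $\varphi$ is odd. Let $\eta$ be an Eulerian orientation of these edges, extended by zero. The functions $(\eta+\varphi)/2$, $(\eta-\varphi)/2$, and $-\eta$ have zero boundary. On each arc, their values are $(\pm1,\mp1,0)$, $(\eta,0,-\eta)$, or $(0,\eta,-\eta)$, according to whether $\varphi=\pm2$, $\varphi=\eta$, or $\varphi=-\eta$. Hence they form a ledger.

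For odd $n$, an Eulerian orientation of $K_n$ is a nowhere-zero $3$-flow. For $n=2p\ge6$, name the vertices $u_a,w_a$ with $a\in\ZZ/p\ZZ$, and set $\varphi(u_a,w_a)=\varphi(u_a,w_{a+1})=1$ and $\varphi(u_a,w_{a+2})=-2$. This has zero boundary. The remaining graph is $(n-4)$-regular, and we give it an Eulerian orientation.
\end{proof}

The graph $K_4$ has no nowhere-zero $3$-flow, so four parties need a separate argument.

\begin{lemma}\label{lem:four}
There is a scheme for $K_4$ with six copies.
\end{lemma}

For the proof, given in Appendix~\ref{app:four}, we start from the six directed Hamiltonian cycles of $K_4$. We maintain a ledger that equals these six cycles plus a common arc function modulo $3$. When every party of a request is blocked somewhere, we choose the pivots so that they permute the six cycles.

\paragraph{The lower bound.}
The next lemma applies to every party and every coalition separately.

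\begin{lemma}\label{lem:width}
Consider a method and the set of all surplus vectors that it reaches with positive probability on $G$-instances consisting of two-party elections. If this set is bounded, then $\sup s(S)-\inf s(S)\ge|\delta(S)|$ over this set, for every $S\subseteq[n]$.
\end{lemma}

The proof, in Appendix~\ref{app:width}, shows that every edge of $\delta(S)$ forces a jump of size one in the slope of a convex function.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemmas~\ref{lem:three}--\ref{lem:four} give a scheme for $K_n$ for every $n\ge3$, and Lemma~\ref{lem:reduction}(i) gives the method. The converse is Lemma~\ref{lem:width} for $G=K_n$.
\end{proof}

\paragraph{Computation.}
The method of Lemma~\ref{lem:reduction} is a limit of explicit methods $\calM_k$, which process $k+t$ digits in step $t$. With the schemes above, step $t$ of $\calM_k$ takes a number of arithmetic operations polynomial in $n$, $t$, and $k$. Each $\calM_k$ is exactly ex-ante proportional and surely satisfies $|s_i^t|<(n-1)/2+3^{-k}/2$; see~\eqref{eq:surplus}. If all votes are multiples of $1/Q$ and $3^k\ge Q$, this implies $|s^t_i|\le(n-1)/2$, because $s^t_i$ and $(n-1)/2$ are multiples of $1/(2Q)$.

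\section{Short Horizons and Oblivious Adversaries}\label{sec:oblivious}

We now show that the method of Theorem~\ref{thm:exact} can be chosen to be optimal for every number of seats as well.

\begin{theorem}\label{thm:oblivious}
There are constants $C,c>0$ such that the following holds for every $n\ge3$. There is an ex-ante proportional method that surely satisfies~\eqref{eq:main} and, for every $t$,
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\max_{r\le t}\|s^r\|_\infty\le C\min\{n,(M^t)^{1/3}\}$ surely, and
\item $\EE\big[\max_{r\le t}\|s^r\|_\infty\big]\le C\min\{n,(\log 2M^t)^{1/3}\}$ on every instance.
\end{enumerate}
Conversely, for every $t$, no method satisfies either bound with $c$ in place of $C$, even on instances with one seat per step.
\end{theorem}

Any way of generating three responses with sum zero gives exact marginals. We can therefore use a procedure with small typical errors, and pass to a ledger if its errors ever grow too large.

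\paragraph{Balancing three copies.}
In the carpool problem, vectors $e_i-e_j\in\RR^n$ arrive online and must be given signs. Let $y^r$ be the signed sum of the first $r$ vectors, and let $Y_q=\max_{r\le q}\|y^r\|_\infty$.

\begin{fact}[{Lei~\cite[Theorem~1.1, Proposition~3.4, Lemma~4.2]{Lei}}]\label{fact:lei}
For every $n\ge2$, there is a randomized online carpool algorithm, independent of $q$, with the following properties for every fixed sequence of $q$ vectors and every integer $D\ge300$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\PP[Y_q\ge D]\le12q\exp(-(D/40)^3)$.
\item In every run, if $y^r=y^{r-1}+e_i-e_j$, then $y^r_i-y^r_j\le29$.
\item In every run with $Y_q\ge D$, there are $r\le q$ and $S\subseteq[n]$ with $|S|\le D/40$ and $|y^r(S)|\ge D^2/80$.
\end{enumerate}
\end{fact}

By~(b), each step increases $\|y\|_2^2$ by at most $2\cdot27+2=56$. If $Y_q\ge D$, then~(c) and the Cauchy--Schwarz inequality give $(D^2/80)^2\le(D/40)\cdot56q$. Together with~(a), this shows that
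\begin{equation}\label{eq:carpool}
Y_q=O(q^{1/3})\ \text{ surely},\qquad\EE[Y_q]=O((\log2q)^{1/3}),
\end{equation}
with constants independent of $n$.

\begin{lemma}\label{lem:mix}
There is an online procedure that answers each request with three responses of sum zero, and whose peak on every fixed sequence of at most $q$ requests is $O(q^{1/3})$ surely and $O((\log2q)^{1/3})$ in expectation. The constants do not depend on $n$.
\end{lemma}

The proof is in Appendix~\ref{app:mix}. Deciding whether to exchange the responses of two copies is a carpool problem. We alternately balance the first two copies and the last two, and the errors of the successive rounds form a geometric series.

\paragraph{Passing to a ledger.}
The procedure of Lemma~\ref{lem:mix} need not satisfy the inequalities in~\eqref{eq:scheme}. However, as long as its errors are at most a small multiple of $n$, they can be written into a ledger.

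\begin{lemma}\label{lem:represent}
Let $n\ge60$ and $D=\lfloor n/30\rfloor$. Let $Z^1,Z^2,Z^3\in\ZZ^n$ each have coordinate sum zero and satisfy $Z^1+Z^2+Z^3=0$ and $\|Z^c\|_\infty\le D$. Then there is a ledger $(x^1,x^2,x^3)$ on $K_n$ with $\partial x^c=Z^c$ for every $c$.
\end{lemma}

To prove this, in Appendix~\ref{app:represent}, we route $Z^1$ and $Z^2$ along edge-disjoint paths and place a $3$-flow on the unused edges. The last ingredient is the lower bound of Ajtai et al.~\cite{AAN}, whose short proof we include in Appendix~\ref{app:cube}.

\begin{lemma}\label{lem:cube}
Let $h\in\NN$ with $2h\le n$, and fix a method. There is an instance with one seat per step on which, with positive probability, some deviation reaches $h/2$ within $h^3$ steps. There is also such an instance on which the largest deviation in the first $h^32^{h^3}$ steps has expectation at least $h/8$.
\end{lemma}

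\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
For $n<60$, the method of Theorem~\ref{thm:exact} has deviations below $30$ and satisfies (i) and (ii). Let $n\ge60$ and $D=\lfloor n/30\rfloor$. We define a scheme that follows the procedure of Lemma~\ref{lem:mix} until the first request on which that procedure would make some $\|Z^c\|_\infty$ exceed $D$. Instead of giving that answer, the scheme writes the current vectors $Z^c$ into a ledger by Lemma~\ref{lem:represent}. It answers this request and all later ones by Lemma~\ref{lem:three}.

Before and after the switch, the vectors $Z^c$ are the boundaries of a ledger, so~\eqref{eq:scheme} holds. If the switch occurs, the procedure has peak at least $D+1$, while the scheme has peak at most $n-1<30(D+1)$. Thus, in every run, the peak of the scheme is at most $30$ times that of the procedure. We apply Lemma~\ref{lem:reduction} and note that
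\[
\sum_{j\ge1}3^{-j}(3^jM)^{1/3}=O(M^{1/3}),\qquad
\sum_{j\ge1}3^{-j}\big(\log(2\cdot3^jM)\big)^{1/3}=O\big((\log2M)^{1/3}\big).
\]
Together with~\eqref{eq:main}, this gives (i) and (ii).

For the converse, apply Lemma~\ref{lem:cube} with the largest $h\le n/2$ such that $h^3\le t$ or $h^32^{h^3}\le t$, respectively. For $t=1$, an election with shares $(1/2,1/2)$ already forces a deviation of $1/2$.
\end{proof}

\section{Consequences for Restricted Competition}\label{sec:graphs}

When each party meets only a few others, a bound in terms of $n$ is too pessimistic. Let $G$ be a known graph without isolated vertices. We say that a method \emph{meets the cut bounds} if surely $|s^t(S)|\le|\delta(S)|/2$ for all $t$ and $S$. By Lemma~\ref{lem:width}, none of these bounds can be lowered by a method with bounded deviations. In particular, $\deg(i)/2$ is a lower bound on the deviation that such a method can guarantee to party $i$.

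\begin{theorem}\label{thm:graphs}
The following statements hold for $G$-instances.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $G$ has a nowhere-zero $3$-flow, in particular if $G$ is $6$-edge-connected, then some ex-ante proportional method meets the cut bounds.
\item For every $G$, some ex-ante proportional method surely satisfies $|s^t_i|<\lceil\deg(i)/2\rceil$ for all $t$ and $i$.
\item On instances consisting of two-party elections, some ex-ante proportional method meets the cut bounds if and only if $G$ has no bridge.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) follows from Lemmas~\ref{lem:reduction}--\ref{lem:start} and Fact~\ref{fact:flow}. For~(ii), add a party that never receives votes and join it to all vertices of odd degree. All degrees are now even, so the new graph has an Eulerian orientation, and party $i$ has degree $2\lceil\deg(i)/2\rceil$. Apply Lemmas~\ref{lem:reduction}--\ref{lem:start} to this graph.

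For~(iii), suppose first that $\delta(S)=\{ij\}$ with $i\in S$. A first election with $v_i=1/4$ and $v_j=3/4$ gives $s^1(S)=3/4>1/2$ with probability $1/4$. Now suppose that $G$ has no bridge. By a theorem of Edmonds and Johnson~\cite{EJ}, the convex hull of the edge sets in which all degrees are even consists of the vectors $\xi\in[0,1]^{E(G)}$ with
\[
\xi(F)-\xi(\delta(S)\setminus F)\le|F|-1\qquad\text{for all $S$ and all $F\subseteq\delta(S)$ of odd size}.
\]
For the constant vector $2/3$, this inequality reads $|F|+3\le2|\delta(S)|$. It holds when $|\delta(S)|\ge3$, and also when $|\delta(S)|=2$, since then $|F|=1$. Taking a rational convex combination, we obtain a list of even subgraphs in which each edge lies in exactly two thirds of the members. An Eulerian orientation of each member, together with its reverse, gives a ledger with zero boundaries. Every ledger can answer every pair request, so Lemma~\ref{lem:reduction} applies.
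\end{proof}

\section{Concluding Remarks}

For three or more parties, ex-ante proportionality does not increase the optimal deviation in online apportionment, for single parties or for coalitions. It is also compatible with the optimal growth of the deviation in the number of seats, against adaptive and oblivious adversaries at once.

Some questions remain open. We do not have an efficient method that attains~\eqref{eq:main} exactly for arbitrary votes, and the algorithm in Fact~\ref{fact:lei} is not known to be efficient. Theorem~\ref{thm:oblivious} concerns the largest deviation over time; it would be interesting to combine~\eqref{eq:main} with an expected deviation in each single step that is polylogarithmic in $n$, however late the step is. Finally, we do not know whether Theorem~\ref{thm:graphs}(iii) extends to elections on arbitrary cliques.

\appendix
\section*{Appendix}

\section{Proofs Deferred from Section~\ref{sec:exact}}

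\subsection{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

Let $m$ be the number of copies of the scheme. For each $k\in\NN$, we define a method $\calM_k$. Every \emph{level} $j\in\NN$ has its own instance of the scheme and an index $U_j$, uniform in $[m]$, which is drawn once. All these sources of randomness are independent.

\paragraph{The method $\calM_k$.}
In step $t$, let $J=k+t$. We first round each $v^t_i$ to an adjacent multiple of $3^{-J}$, preserving the sum and the expectation. For this we use systematic sampling~\cite{Gri}. If $u_i$ is the fractional part of $3^Jv^t_i$ and $\lambda$ is a fresh uniform number in $[0,1)$, we round coordinate $i$ up exactly when
\[
\lfloor\lambda+u_1+\dots+u_i\rfloor>\lfloor\lambda+u_1+\dots+u_{i-1}\rfloor.
\]
Call the result $w^J$.

For $j=J,\dots,1$, suppose that $w^j\in3^{-j}\ZZ^n$ has sum $H^t$. Let $d\in\{0,1,2\}^n$ consist of the residues of $3^jw^j$ modulo $3$. The sum of $d$ is divisible by $3$, so the numbers of ones and of twos in $d$ are congruent modulo $3$. We can thus split $d$, by a fixed rule, into requests with disjoint supports: as many pairs as possible, and then triples. We submit these requests to level $j$, let $z$ be the sum of the responses in copy $U_j$, and set $w^{j-1}=w^j+3^{-j}z$. The allocation is $a^t=w^0$.

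In passing from $w^j$ to $w^{j-1}$, multiples of $3^{-(j-1)}$ stay fixed, all other coordinates move to an adjacent such multiple, and the sum is preserved. Hence every $w^j$ lies in $[0,1]^n$ and has support contained in that of $v^t$. All requests are therefore supported on cliques, they are pair requests if $v^t$ has only two positive entries, and $a^t$ is feasible.

\paragraph{Marginals.}
Fix an instance. Let $\calF_j$ be the $\sigma$-algebra generated by the sampling variables, the internal randomness of all schemes, and the indices $U_l$ with $l>j$. The requests to level $j$, in all steps, depend only on the sampling variables and on the levels $l>j$. They and the responses of all $m$ copies are therefore $\calF_j$-measurable, while $U_j$ is independent of $\calF_j$. By~\eqref{eq:scheme}, the $m$ responses to a request sum to zero. Thus $\EE[z\mid\calF_j]=0$, and $\EE[a^t]=\EE[w^J]=v^t$.

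\paragraph{Deviations.}
Let $Z_j^t$ be the sum of the responses of copy $U_j$ at level $j$ up to step $t$, and let $R^t$ be the total error of the initial roundings. Then
\begin{equation}\label{eq:surplus}
s^t=R^t+\sum_{j=1}^{k+t}3^{-j}Z^t_j,\qquad\|R^t\|_\infty<\sum_{r\ge1}3^{-k-r}=\frac{3^{-k}}2 .
\end{equation}
Let $b=|\delta(S)|\ge1$ and $p=k-\lceil\log_3n\rceil$, with $k$ large enough that $p\ge1$. We have $|R^t(S)|<3^{-p}/2$ and $Z^t_j(S)\le b$ for all $j$. If $Z_j^t(S)\le b-1$ for some $j\le p$, then
\[
s^t(S)<\frac{3^{-p}}2+\frac b2-3^{-p}<\frac b2 .
\]
So $s^t(S)\ge b/2$ requires $Z^t_j(S)=b$ for every $j\le p$. By~\eqref{eq:scheme}, at most half of the copies of a level take the value $b$ on $S$. The event $Z^t_j(S)=b$ is thus $\calF_{j-1}$-measurable and has conditional probability at most $1/2$ given $\calF_j$. Conditioning successively, and treating $-b/2$ in the same way, we obtain
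\begin{equation}\label{eq:strict}
\PP\big[\,|s^t(S)|\ge b/2\,\big]\le2\cdot2^{-p}.
\end{equation}

In step $r$, the vector $w^j$ has at most $3^jH^r$ nonzero entries. Level $j$ therefore receives at most $3^jM^t$ requests up to step $t$, and these are independent of its internal randomness. Conditioning on them and using~\eqref{eq:surplus} shows that $\calM_k$ satisfies the bounds in~(ii).

\paragraph{The limit.}
A method is a point in a product of finite-dimensional simplices, one for each finite vote sequence, and the consistency conditions define a closed subset. By Tychonoff's theorem, the sequence $(\calM_k)$ has a cluster point $\calM$, which is again a method. For any fixed finite vote sequence, the distribution under $\calM$ is the limit of a subsequence of the distributions under $\calM_k$. These distributions live on the same finite set, so all probabilities and expectations converge along that subsequence. Hence $\calM$ is ex-ante proportional and satisfies~(ii). By~\eqref{eq:strict}, the event $|s^t(S)|\ge b/2$ has probability zero under $\calM$, which is~(i).\qed

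\subsection{Proof of Lemma~\ref{lem:four}}\label{app:four}

Let $\calC$ be the set of the six directed Hamiltonian cycles of $K_4$. We view each cycle as an arc function with value $1$ on its arcs, $-1$ on their opposites, and $0$ elsewhere. Every arc takes each value on exactly two members of $\calC$. Hence, for any arc function $f$, the six functions $f+\sigma$ with $\sigma\in\calC$, reduced modulo $3$, form a ledger. We call such a ledger \emph{cyclic}, in whatever order its copies are listed. The choice $f=0$ gives zero boundaries.

Negating a cyclic ledger, or raising the same arc in all copies, gives a cyclic ledger. It remains to answer a request $(1,1,1)$ whose three parties are each blocked in some copy, so that the result is cyclic. Name these parties $1,2,3$ and the fourth party $*$. From now on, the names $1,2,3$ and all arc values are read modulo $3$. We write $(*,i,j,l)$ for the cycle $*\to i\to j\to l\to*$, and let $\ell(\sigma)=l$ denote the predecessor of $*$ on $\sigma$.

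\paragraph{The pivots.}
Let $g_a=f(a,a+1)$. Party $a$ is blocked in the copy $f+\sigma$ if and only if
\[
\sigma(a,a-1)=1+g_{a-1}\qquad\text{and}\qquad\sigma(a,a+1)=1-g_a .
\]
A cycle takes three distinct values on the three arcs leaving $a$, and these values determine it. So $g_{a-1}+g_a\ne0$ for every $a$, and $a$ is blocked for exactly one cycle $\sigma_a$. In particular, $1$ and $-1$ do not both occur among $g_1,g_2,g_3$. Reversing the cyclic order of $1,2,3$ negates these values, so we may assume that $-1$ does not occur. This leaves three possibilities for each $a$.
\begin{center}
\begin{tabular}{c|c|c|c}
$(g_{a-1},g_a)$ & $(\sigma_a(a,a-1),\sigma_a(a,a+1))$ & $\sigma_a$ & $\ell(\sigma_a)$\\\hline
$(1,1)$ & $(-1,0)$ & $(*,a+1,a-1,a)$ & $a$\\
$(0,1)$ & $(1,0)$ & $(*,a,a-1,a+1)$ & $a+1$\\
$(1,0)$ & $(-1,1)$ & $(*,a-1,a,a+1)$ & $a+1$
\end{tabular}
\end{center}
In all cases, $\ell(\sigma_a)+1\ne a$. Therefore, for every $\sigma\in\calC$, party $\ell(\sigma)+1$ is not blocked in the copy $f+\sigma$. We pivot at this party, which yields a response in every copy.

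\paragraph{The new ledger is cyclic.}
A pivot at $a$ adds the arc function $\tau_a$ that has value $1$ on $(a,a+1)$ and $(a,a-1)$ and vanishes on the other edges. Let $\kappa$ have value $1$ on $(1,2),(2,3),(3,1)$, and let $\pi$ have value $1$ on $(*,1),(*,2),(*,3)$, both vanishing on the other edges. On the arcs $(a,a+1),(a+1,a+2),(a+2,a)$, we have $\tau_a=(1,0,-1)$ and $\tau_{a+1}=(-1,1,0)$. Thus $\tau_{a+1}=\tau_a+\kappa$.

Define a permutation $\rho$ of $\calC$ by $\rho(*,i,j,l)=(*,l,i,j)$. For $\sigma=(*,i,j,l)$, the values on the arcs $(*,i),(*,j),(*,l),(i,j),(j,l),(l,i)$ are
\begin{align*}
\sigma&=(1,0,-1,1,1,0),&\tau_l&=(0,0,0,0,-1,1),\\
\rho(\sigma)&=(0,-1,1,1,0,1),&\pi&=(1,1,1,0,0,0).
\end{align*}
Hence $\sigma+\tau_{\ell(\sigma)}=\rho(\sigma)+\pi$, and the copy $f+\sigma$ becomes
\[
f+\sigma+\tau_{\ell(\sigma)+1}=(f+\kappa+\pi)+\rho(\sigma).
\]
Since $\rho$ is a permutation, the six new copies form a cyclic ledger.\qed

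\subsection{Proof of Lemma~\ref{lem:width}}\label{app:width}

Let $K$ be the closure of the set in the statement, which is compact. For an edge $ij$ and $\theta\in(0,1)$, consider the election with $v_i=\theta$ and $v_j=1-\theta$. It shows that for every reachable $s$,
\begin{equation}\label{eq:closed}
s+(1-\theta)(e_i-e_j)\in K\qquad\text{or}\qquad s-\theta(e_i-e_j)\in K .
\end{equation}
By passing to a subsequence, \eqref{eq:closed} extends to every $s\in K$.

Choose $w\in\RR^n$ such that the numbers $w_j-w_i$, for $ij\in\delta(S)$ with $i\in S$, are distinct. The function
\[
\psi(\lambda)=\max_{s\in K}\big(\langle w,s\rangle+\lambda s(S)\big)
\]
is convex, and its slopes lie between $\min_Ks(S)$ and $\max_Ks(S)$. Fix $ij\in\delta(S)$ with $i\in S$, and let $\lambda=w_j-w_i$. For this $\lambda$, the objective is constant in the direction $e_i-e_j$. Among its maximizers, take $s$ with the largest value of $s(S)$. The first alternative in~\eqref{eq:closed} would give a maximizer with a larger value on $S$. So $s-\theta(e_i-e_j)$ is a maximizer for every $\theta\in(0,1)$. Both $s(S)$ and $s(S)-\theta$ are therefore subgradients of $\psi$ at $\lambda$, and the slope of $\psi$ jumps by at least $1$ there. Summing over the $|\delta(S)|$ distinct values of $\lambda$ proves the lemma.\qed

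\section{Proofs Deferred from Section~\ref{sec:oblivious}}

\subsection{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

For the $r$th request, let $B_r$ be a $3\times n$ matrix whose rows are responses with sum zero. For a pair request, we take $(2,-2)$ once and $(-1,1)$ twice. For a triple, we take its three distinct responses. Any two rows are equal or differ by a vector $3(e_i-e_j)$. Each column has sum zero and Euclidean norm at most $\sqrt6$.

We pass the matrix through the \emph{stages} $h=r+1,r,\dots,1$, each of which may exchange two rows. The rows of the final matrix are the responses of the three copies. Stage $h$ acts on the rows $(a,b)=(1,2)$ if $h$ is odd and on $(a,b)=(2,3)$ if $h$ is even. It runs its own independent instance of the algorithm in Fact~\ref{fact:lei}. If the two rows are equal, the stage does nothing. Otherwise, they differ by $3(e_i-e_j)$. The stage then obtains a sign $\epsilon$ for $e_i-e_j$ and orders the two rows so that row $a$ minus row $b$ equals $3\epsilon(e_i-e_j)$.

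Let $P_h$ be the $3\times3$ matrix that replaces rows $a$ and $b$ by their average, and let $u_h=e_a-e_b\in\RR^3$. Stage $h$ turns a matrix $B$ into $P_hB+\frac32u_h\Delta^{\mathsf T}$, where $\Delta$ is the change in the signed sum $y_h$ of its carpool instance. Let $Z$ be the matrix with rows $Z^1,Z^2,Z^3$. Unrolling the stages and summing over the first $q$ requests gives
\[
Z=\sum_{r=1}^qP_1\cdots P_{r+1}B_r+\frac32\sum_{h\ge1}P_1\cdots P_{h-1}u_h\,y_h^{\mathsf T}.
\]
All columns lie in the plane of vectors in $\RR^3$ with sum zero. On this plane, the $P_h$ are the orthogonal projections onto the lines spanned by $(1,1,-2)$ and $(-2,1,1)$, alternately. These lines meet at an angle of $60^\circ$, so a product of $p\ge0$ consecutive projections has norm at most $2^{1-p}$. Consequently,
\[
\max_c\|Z^c\|_\infty\le\sqrt6\sum_{r\ge1}2^{-r}+\frac{3\sqrt2}2\sum_{h\ge1}2^{2-h}\|y_h\|_\infty\le3+9\sum_{h\ge1}2^{-h}\|y_h\|_\infty .
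\]
Stage $h$ receives at most $q$ vectors. They depend only on the requests and on the stages with larger indices, so they are independent of its own randomness. Applying~\eqref{eq:carpool} to each stage, conditionally on its input, proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:represent}}\label{app:represent}

For $c\in\{1,2\}$, write $Z^c$ as a sum of vectors $e_i-e_j$ with $Z^c_i>0>Z^c_j$, and call these vectors \emph{demands}. There are at most $Dn$ demands in total, and each party is an endpoint of at most $2D$ of them.

We route the demands one at a time. For $e_i-e_j$, we choose a path $i\to u\to j$ on two unused edges, where $u$ has so far been a midpoint fewer than $2D$ times. Each vertex then meets at most $2D+2\cdot2D=6D$ used edges. At most $n/2$ vertices have been a midpoint $2D$ times, and at most $12D$ vertices are joined to $i$ or $j$ by a used edge. Since $n/2+12D+2\le0.9n+2<n$, a suitable $u$ always exists.

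On both arcs of a path, we give the three copies the values $(1,0,-1)$ if the demand belongs to $Z^1$, and $(0,1,-1)$ if it belongs to $Z^2$. This is a ledger on the used edges with boundaries $Z^1$, $Z^2$, and $-Z^1-Z^2=Z^3$.

The unused edges form a graph of minimum degree at least $n-1-6D\ge0.8n-1$. If $1\le|S|\le n/2$, any vertex of $S$ has at least $0.8n-|S|\ge0.3n\ge6$ neighbors outside $S$ in this graph. The graph is therefore $6$-edge-connected. By Fact~\ref{fact:flow} and Lemma~\ref{lem:start}, it has a ledger with three copies and zero boundaries. The two ledgers together give the required ledger on $K_n$.\qed

\subsection{Proof of Lemma~\ref{lem:cube}}\label{app:cube}

We use elections with shares $(1/2,1/2)$ among the first $2h$ parties. Consider a block of $h^3$ steps, and let $y$ be twice the change in the surplus vector since the start of the block. This is an integer vector. While $\|y\|_\infty<h$, two of the $2h$ parties have the same value of $y$, and an adaptive adversary holds an election between them. Either outcome increases $\|y\|_2^2$ by $2$. If $\|y\|_\infty<h$ held throughout the block, we would end with $2h^3=\|y\|_2^2\le2h(h-1)^2$, a contradiction. So some surplus changes by at least $h/2$ during the block. Any remaining steps are filled with arbitrary elections of the same kind. Following one branch of positive probability in the first block gives the first instance.

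For the second instance, guess the winner of each election uniformly at random, and choose the next election as the adaptive adversary would if the guesses were correct. Conditionally on the past, all guesses in a block are correct with probability $2^{-h^3}$. Among $2^{h^3}$ blocks, at least one is guessed correctly with probability at least $1-1/e>1/2$. In that block, some surplus changes by at least $h/2$, so its absolute value is at least $h/4$ at some time. The expected largest deviation is thus at least $h/8$. The votes do not depend on the choices of the method, so some fixed choice of the guesses attains this value.\qed

\end{document}
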